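\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left|#1 \right|}
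\newcommand{\brak}[1]{\langle #1 \rangle}

\begin{document}

\title[Sharp resonance counting]{Sharp resonance counting for asymptotically hyperbolic manifolds with warped-product ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant in the upper bound of Borthwick and Philipp for the integrated resonance counting function of an asymptotically hyperbolic manifold with warped-product ends. The counting function obeys a Weyl law with this constant for a dense set of metrics on any given core. We also prove a lower bound of the optimal order for every metric in the class. This lower bound holds already for the resonances on the real axis.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the resonances of a connected Riemannian manifold $(X,g)$, of dimension $n+1\ge2$, which is \emph{asymptotically hyperbolic with warped-product ends}. Thus $X$ is formed by attaching $X_0=(0,1]\times\Sigma$ to a compact core $K$ along $\del K=\{1\}\times\Sigma$, and $g$ is a smooth metric with
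\begin{equation}\label{wp}
g|_{X_0}=\frac{dx^2+h}{x^2}.
\end{equation}
Here $(\Sigma,h)$ is a closed Riemannian manifold, possibly disconnected. We fix $X$, $K$ and $h$, and write $\calG$ for the set of all such metrics $g$.

The resolvent $(\Delta_g-s(n-s))^{-1}$ continues meromorphically to $\bbC$ \cite{MM,Gui}. Its poles, listed with multiplicity, form the resonance set $\calR_g$, and we count them with
\[
N_g(t):=\#\{\zeta\in\calR_g:\ \abs{\zeta-\nh}\le t\},\qquad
\tN_g(a):=(n+1)\int_1^a\frac{N_g(t)}{t}\,dt.
\]
The corresponding objects for the Dirichlet Laplacian on $X_0$ are denoted by $\calR_0$, $N_0$ and $\tN_0$.

The bound $N_g(t)=O(t^{n+1})$ is known for exactly hyperbolic ends (see \cite{B08} and its references), for even metrics with real-analytic ends by J\'ez\'equel \cite{Jez}, and for warped-product ends by Borthwick--Philipp \cite{BP}. The last of these results comes with an explicit constant. To describe it, let
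\[
W_K:=\frac{\vol(K,g)}{(4\pi)^{\frac{n+1}2}\Gamma(\frac{n+3}2)},\qquad
W_\Sigma:=\frac{\vol(\Sigma,h)}{(4\pi)^{\frac n2}\Gamma(\frac{n+2}2)},
\]
and for $\alpha$ in the first quadrant put
\[
\rho(\alpha):=\sqrt{\alpha^2+1}+\alpha\log\frac{i}{\alpha+\sqrt{\alpha^2+1}}.
\]
Let $\gamma$ be the arc of $\{\re\rho=0\}$ running from $i$ to the real point $\alpha_0\approx1.509$, and define
\begin{align*}
\kappa_n&:=\frac{2n}{(n+1)\pi}\int_\gamma\frac{\abs{\rho'(\alpha)}}{\abs\alpha^{n+1}}\abs{d\alpha}+\frac{\alpha_0^{-n}}{n+1},\\
b_n&:=\frac{n(n+1)}{\pi}\int_{-\pi/2}^{\pi/2}\int_0^\infty\frac{[-\re\rho(ye^{i\abs\theta})]_+}{y^{n+2}}\,dy\,d\theta.
\end{align*}
It is shown in \cite{BP} that $N_0(t)\sim\kappa_nW_\Sigma t^{n+1}$, and the main theorem there reads
\begin{equation}\label{BP.bound}
\tN_g(a)\le\bigl[2W_K+(\kappa_n+b_n)W_\Sigma\bigr]a^{n+1}+o(a^{n+1}).
\end{equation}
As far as we know this has not been improved. Our first result removes $b_n$.

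\begin{theorem}\label{upper.thm}
For every $g\in\calG$,
\[
\tN_g(a)\le\bigl[2W_K+\kappa_nW_\Sigma\bigr]a^{n+1}+O(a^n\log a).
\]
\end{theorem}

We will see in Lemma~\ref{const.lemma} that
\begin{equation}\label{const.id}
b_n=\kappa_n+d_n,\qquad d_n:=\frac{\Gamma(\frac n2)}{2\sqrt\pi\,\Gamma(\frac{n+3}2)},
\end{equation}
so the coefficient of $W_\Sigma$ is reduced by more than half.

The new constant is optimal. Call $g_*\in\calG$ a \emph{reference metric} if the product coordinates on $X_0$ extend to a collar $[1,e^\delta]\times\Sigma\subset K$ on which, for some $m>0$,
\begin{equation}\label{ref.def}
g_*=e^{2p(x)}\,\frac{dx^2+h}{x^2},\qquad p(x)\ge\exp\bigl(-(\log x)^{-m}\bigr)\quad\text{for }1<x\le e^\delta.
\end{equation}
Nothing is assumed in the rest of $K$, so there are reference metrics with any prescribed value of $W_K>0$.

\begin{theorem}\label{weyl.thm}
Let $g_*$ be a reference metric, let $g\in\calG$ be arbitrary, and set $g_z:=(1-z)g+zg_*$. There is a set $\mathcal E\subset[0,1)$ of logarithmic capacity zero such that, for all $z\in[0,1]\setminus\mathcal E$,
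\[
N_{g_z}(t)\sim\bigl[2W_K(g_z)+\kappa_nW_\Sigma\bigr]t^{n+1}.
\]
In particular this Weyl law holds for every reference metric, and for a $C^\infty$-dense subset of $\calG$.
\end{theorem}

Lower bounds for hyperbolic ends have been derived from the singularity of the wave trace at time zero \cite{GZ,B08}, with constants proportional to a renormalized volume or an Euler characteristic, which may vanish. (For even-dimensional Euclidean ends, see Christiansen \cite{Chr17}.) For warped-product ends it is pointed out in \cite[\S4]{BP} that the Poisson formula proved there gives no lower bound for $N_g$. Our last result supplies one, without any hypothesis.

\begin{theorem}\label{lower.thm}
For every $g\in\calG$ there is $c>0$ such that, for all large $t$,
\[
\#\{\zeta\in\calR_g:\ \zeta\in\bbR,\ \abs{\zeta-\nh}\le t\}\ge ct^{n+1}.
\]
Consequently $N_g(t)\asymp t^{n+1}$.
\end{theorem}

The Weyl law of Theorem~\ref{weyl.thm} does fail for some metrics. If \eqref{wp} remains valid for $x\le R$ with $R>1$, then Theorem~\ref{upper.thm} applies to a smaller core and gives the smaller constant $2W_K-d_nW_\Sigma+b_nW_\Sigma R^{-n}$. Taking $\vol(K)=\vol(\Sigma)/n$, so that $2W_K=d_nW_\Sigma$, and letting $R\to\infty$, we also see that the constant in Theorem~\ref{lower.thm} cannot be bounded below in terms of $W_K$ and $W_\Sigma$ alone. We have not been able to decide whether $N_g(t)/t^{n+1}$ converges for \emph{every} $g$.

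The proofs rest on a formula for the scattering determinant in terms of the Green operator on $\del K$, derived in \S\ref{det.sec}. Theorem~\ref{upper.thm} then follows by the Jensen formula method of Stefanov \cite{Ste} and Borthwick \cite{B10}. For potentials, remainders of the same size were obtained in \cite{DV,BC}. The passage from one extremal example to almost every member of a family, in Theorem~\ref{weyl.thm}, follows ideas of Christiansen \cite{Chr12} and Dinh--Vu \cite{DV}; see also \cite{BCHP,BC,Cun}. The extremal examples in \cite{DV,BC,Cun} are radial potentials that are not smooth at the edge of their support, and smooth metrics require a different argument.

For Theorem~\ref{lower.thm} we detect real resonances through sign changes of eigenvalues, as Lax--Phillips \cite{LP} and Vasy \cite{Vasy} did in Euclidean space for obstacles and for potentials of fixed sign. No sign condition is available here. Instead we show that a shortage of real resonances would force a bounded analytic matrix function to change signature too often. A geodesic chord of $K$ provides the lower bound on this function that leads to a contradiction.

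\section{The model case}\label{model.sec}

Throughout the paper we use the variables
\[
r:=\log x,\qquad \nu:=s-\nh=ae^{i\theta}.
\]
The letter $\lambda$ runs over the square roots of the eigenvalues of $\Delta_h$, with multiplicity, and a family of numbers indexed by $\lambda$ is identified with a diagonal operator on $L^2(\Sigma)$. Let $\Pi_0$ be the projection onto $\ker\Delta_h$ and $k_0$ its rank. By the Weyl law with remainder \cite{Hor}, the number $N_h(y)$ of $\lambda\in(0,y]$ satisfies
\begin{equation}\label{weyl.h}
N_h(y)=W_\Sigma y^n+O(\min\{y^n,y^{n-1}\}),\qquad y>0.
\end{equation}

\subsection{Spectral operators}
Let $P:=\Delta_g-n^2/4$. On $X_0$, a function $e^{nr/2}w(r)$ times an eigenfunction of $\Delta_h$ is annihilated by $P+\nu^2$ precisely when $w''=(\nu^2+\lambda^2e^{2r})w$. Define
\[
e_\lambda(\nu;r):=\frac{I_\nu(\lambda e^r)}{I_\nu(\lambda)}\quad(\lambda>0),\qquad e_0(\nu;r):=e^{\nu r},
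\]
and set
\[
E(\nu)f:=e^{nr/2}e(\nu;r)f,\qquad M_\lambda(\nu):=\del_re_\lambda(\nu;0).
\]
For $\re\nu>0$, $E(\nu)f$ is the square-integrable solution on $X_0$ with boundary value $f$. Integration by parts gives
\begin{equation}\label{M.pos}
\re\bigl(e^{-i\theta}M_\lambda\bigr)=\cos\theta\int_{-\infty}^0\Bigl(\abs{e_\lambda'}^2+(a^2+\lambda^2e^{2r})\abs{e_\lambda}^2\Bigr)dr\ge0.
\end{equation}

\begin{lemma}\label{M.lemma}
If $\re\nu>0$ and $\lambda\le\abs\nu/2$, then $\abs{M_\lambda-\nu}\le\abs\nu/6$ and $\int_{-\infty}^0\abs{e_\lambda}^2dr\le2/\re\nu$.
\end{lemma}
\begin{proof}
We may assume $\lambda>0$. The ratios $y_k:=I_{\nu+k+1}(\lambda)/I_{\nu+k}(\lambda)$ tend to zero and satisfy $1/y_k=2(\nu+k+1)/\lambda+y_{k+1}$. Downward induction gives $\abs{y_0}\le1/3$. Since $M_\lambda=\nu+\lambda y_0$, this proves the first bound, and the second follows from \eqref{M.pos}.
\end{proof}

The model resonances are the points $\nh+\nu$ with $I_\nu(\lambda)=0$ for some $\lambda>0$. None of them has $\re\nu\ge0$ \cite[\S2.1]{BP}.

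\subsection{Bessel function estimates}
For $\re\nu\ge0$ and $\lambda>0$, let
\[
\varphi(\nu,\lambda):=\sqrt{\nu^2+\lambda^2}+\nu\log\frac{\lambda}{\nu+\sqrt{\nu^2+\lambda^2}},
\]
with principal branches, extended by continuity to $\re\nu=0$. Then
\begin{equation}\label{phi.der}
\del_\lambda\varphi=\lambda^{-1}\sqrt{\nu^2+\lambda^2},\qquad\del_\nu\varphi=-\operatorname{arcsinh}(\nu/\lambda).
\end{equation}
We need only a weak form of the uniform asymptotics of Olver \cite[\S11.10]{Olver}. For $\re\nu\ge0$ and $\lambda$ bounded away from zero,
\begin{equation}\label{I.est}
\log\abs{I_\nu(\lambda)}=\re\varphi(\nu,\lambda)+O\bigl(\log(2+\abs\nu+\lambda)\bigr).
\end{equation}
When $\abs\nu$ and $\lambda$ are both large this is contained in \cite[Prop.~2.1, Cors.~2.2 and 2.3]{BP}. For bounded $\lambda$ it follows from the power series and Stirling's formula, and for bounded $\nu$ from the large-argument expansion.

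The diagonal operator that will govern our determinants is
\[
D_\lambda(\nu):=\frac{2\sin\pi\nu}{\pi I_\nu(\lambda)^2}\quad(\lambda>0),\qquad D_0(\nu):=2\nu.
\]
In this notation the reflection formula for Bessel functions becomes
\begin{equation}\label{reflect}
I_{-\nu}(\lambda)/I_\nu(\lambda)=1+I_\nu(\lambda)K_\nu(\lambda)D_\lambda(\nu).
\end{equation}
Set
\[
\Psi(\nu,\lambda):=\pi\abs{\im\nu}-2\re\varphi(\nu,\lambda)=-2\lambda\re\rho(ae^{i\abs\theta}/\lambda).
\]
By \eqref{I.est}, for $\lambda>0$ and $a\ge2$,
\begin{equation}\label{D.est}
\log\abs{D_\lambda}\le\Psi+O(\log(a+\lambda)),\quad\text{with equality if }\abs{\im\nu}\ge1.
\end{equation}
Note that $\varphi/\lambda\to1$ as $\nu/\lambda\to0$, and that $\abs{K_\nu(\lambda)}\le Ce^{-\lambda+\abs\nu^2/(2\lambda)}$ for $\lambda\ge1$ by the integral representation of $K_\nu$. We can therefore fix $C_0>1$ so that, for large $a$,
\begin{equation}\label{tail}
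\Psi<0,\quad\abs{D_\lambda}+\abs{I_\nu K_\nu D_\lambda}\le e^{-\lambda},\qquad\text{if }\lambda\ge C_0a,\ \abs\nu\le a,\ \re\nu\ge0.
\end{equation}

\begin{lemma}\label{sum.lemma}
Uniformly for $\abs\theta\le\pi/2$,
\[
\sum_{\lambda>0}\Psi(ae^{i\theta},\lambda)_+=B(\theta)a^{n+1}+O(a^n\log a),
\]
where $B$ is the bounded function
\[
B(\theta):=2nW_\Sigma\int_0^\infty\frac{[-\re\rho(ye^{i\abs\theta})]_+}{y^{n+2}}\,dy.
\]
\end{lemma}
\begin{proof}
The sum equals $-\int_0^{C_0a}N_h(\lambda)\,\del_\lambda\Psi_+\,d\lambda$, and $\abs{\del_\lambda\Psi_+}\le Ca/\lambda$ by \eqref{phi.der}. By \eqref{weyl.h} it is therefore $nW_\Sigma\int_0^\infty\Psi_+\lambda^{n-1}d\lambda+O(a^n\log a)$. Now substitute $\lambda=a/y$.
\end{proof}

Observe that $\frac{n+1}{2\pi}\int_{-\pi/2}^{\pi/2}B\,d\theta=b_nW_\Sigma$.

\subsection{Counting for the model space}
For a meromorphic function $f$ we write
\[
\calA(f;a):=\frac{n+1}{2\pi}\int_{-\pi/2}^{\pi/2}\log\abs{f(ae^{i\theta})}\,d\theta.
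\]
By \eqref{reflect} and \eqref{tail}, the product
\[
F_0(\nu):=\prod_{\lambda>0}\frac{I_{-\nu}(\lambda)}{I_\nu(\lambda)}
\]
defines a meromorphic function on $\bbC$, with $F_0(\nu)F_0(-\nu)=1$.

\begin{prop}\label{model.prop}
$\tN_0(a)=\calA(F_0;a)-d_nW_\Sigma a^{n+1}+O(a^n\log a)$.
\end{prop}
\begin{proof}
Let $n_\lambda(t)$ count the zeros of $I_\nu(\lambda)$ in $\abs\nu\le t$. Jensen's formula gives
\[
\int_0^a\frac{n_\lambda(t)}t\,dt-\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\log\abs{\frac{I_{-\nu}(\lambda)}{I_\nu(\lambda)}}d\theta
=\frac1\pi\int_{-\pi/2}^{\pi/2}\log\abs{I_\nu(\lambda)}\,d\theta-\log I_0(\lambda).
\]
For $\lambda>C_0a$ the left side is $O(e^{-\lambda})$, by \eqref{tail}. For $\lambda\le C_0a$, \eqref{I.est} shows that up to $O(\log a)$ the right side is
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}\re\varphi(ae^{i\theta},\lambda)\,d\theta-\varphi(0,\lambda)=\frac2\pi\int_0^a\im\varphi(i\omega,\lambda)\,\frac{d\omega}\omega,
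\]
the last equality coming from the Cauchy--Riemann equations. Now $\im\varphi(i\omega,\lambda)$ vanishes for $\lambda\ge\omega$. Hence, by \eqref{phi.der} and \eqref{weyl.h},
\begin{align*}
\sum_{\lambda>0}\im\varphi(i\omega,\lambda)&=-\int_0^\omega N_h(y)\sqrt{\omega^2-y^2}\,\frac{dy}y\\
&=-\frac\pi2d_nW_\Sigma\,\omega^{n+1}+O(\omega^n\log(2+\omega)).
\end{align*}
Summing over $\lambda$ and multiplying by $n+1$ gives the result.
\end{proof}

\begin{lemma}\label{const.lemma}
The identity \eqref{const.id} holds.
\end{lemma}
\begin{proof}
Consider $u(\alpha):=\Psi(\alpha,1)_+$ on $\re\alpha\ge0$. It vanishes on the imaginary axis and in the region between that axis and $\gamma\cup\bar\gamma$. Its distributional Laplacian is $2\abs{\rho'}\abs{d\alpha}$ on $\gamma$, the mirror image of this measure on $\bar\gamma$, and $2\pi\,d\alpha$ on $(\alpha_0,\infty)$. Its inward normal derivative at $iy$, for $\abs y>1$, is $2\operatorname{arccosh}\abs y$. Green's formula with the function $\abs\alpha^{-n-1}$ gives
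\begin{multline*}
4\int_\gamma\frac{\abs{\rho'}\abs{d\alpha}}{\abs\alpha^{n+1}}+\frac{2\pi}{n\alpha_0^n}\\
=(n+1)^2\iint_{\re\alpha>0}\frac{u(\alpha)}{\abs\alpha^{n+3}}\,d^2\alpha-4\int_1^\infty\frac{\operatorname{arccosh}y}{y^{n+1}}\,dy.
\end{multline*}
The last integral equals $\sqrt\pi\,\Gamma(\frac n2)/(2n\Gamma(\frac{n+1}2))$. After multiplication by $n/(2\pi(n+1))$ the formula reads $\kappa_n=b_n-d_n$.
\end{proof}

\section{The scattering determinant}\label{det.sec}

\subsection{The Green operator on $\del K$}
In this subsection $a\ge n$ and $\abs\theta<\pi/2$. The quadratic form of $P+\nu^2$ on $H^1(X)$,
\[
\fq(u,v):=\int_X\Bigl(\brak{du,dv}_g+(\nu^2-\tfrac{n^2}4)u\bar v\Bigr)d\!\vol_g,
\]
satisfies
\begin{equation}\label{coercive}
\re\bigl(e^{-i\theta}\fq(u,u)\bigr)\ge\tfrac34\cos\theta\,\norm u_a^2,\qquad\norm u_a^2:=\norm{du}^2+a^2\norm u^2.
\end{equation}
Thus $R(\nu):=(P+\nu^2)^{-1}$ maps $H^{-1}(X)$ to $H^1(X)$. Let $\iota$ denote restriction to $\del K=\Sigma$, and define
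\[
G(\nu):=\iota R(\nu)\iota^*:\ L^2(\Sigma)\to L^2(\Sigma).
\]
This operator is holomorphic in $\nu$, and self-adjoint for real $\nu$. The trace inequality $a\norm{\iota u}^2\le C\norm u_a^2$ and \eqref{coercive} give
\begin{equation}\label{G.bound}
\norm{G(\nu)}\le C/\re\nu.
\end{equation}

We compare $X$ with the complete manifold $X_c:=\bbR\times\Sigma$, with metric $dr^2+e^{-2r}h$, in which $K$ is replaced by a cusp. The subscript $c$ marks operators on $X_c$. The operator $G_c$ also satisfies \eqref{G.bound}. It is diagonal, with entries $I_\nu(\lambda)K_\nu(\lambda)$ for $\lambda>0$ and $1/(2\nu)$ for $\lambda=0$. Set
\[
Q(\nu):=G_c(\nu)(1-\Pi_0)-G(\nu).
\]

On $X_0$ we have $R\iota^*=EG$, and transposing gives $\iota Rv=GE^tv$ for $v\in L^2(X_0)$. The same holds on $X_c$. Since $(R_c-R)v$ solves the homogeneous equation on $X_0$, it follows that
\begin{equation}\label{krein}
R_c-R=E\,(G_c-G)\,E^t\quad\text{as operators on }L^2(X_0).
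\end{equation}

\begin{lemma}\label{contract.lemma}
Let $\Pi$ be the projection onto the modes $0<\lambda\le\ell$. If $\re\nu>0$ and $\abs\nu\ge\max\{n,2\ell\}$, then $\norm{\Pi Q(\nu)\Pi}\le3/\abs\nu$.
\end{lemma}
\begin{proof}
For $f=\Pi f$, put $u=R\iota^*f$ and $\phi=Gf$. Then
\[
\brak{f,\phi}=\fq(u,u)=\fq_K(u,u)+\brak{(M+\nh)\phi,\phi},
\]
where $\fq_K$ is the part of the integral over $K$. Multiply by $e^{-i\theta}$ and take real parts. Every contribution on the right is nonnegative, and Lemma~\ref{M.lemma} gives $\frac56a\norm{\Pi\phi}^2\le\norm f\norm{\Pi\phi}$. Hence $\norm{\Pi G\Pi}\le6/(5a)$. The same argument applies to $G_c$.
\end{proof}

\subsection{The counting formula}
The scattering matrix $S_g(s)$ is defined by the expansion $x^{n-s}f+x^sS_g(s)f+\cdots$ of solutions of $(P+\nu^2)u=0$. Let $S_0(s)$ be the scattering matrix of the Dirichlet problem on $X_0$. We take the following facts from \cite[Prop.~4.1, Cor.~4.2, Prop.~5.1]{BP}.

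\begin{prop}[Borthwick--Philipp]\label{BP.prop}
The determinant $\tau(s):=\det S_0(s)^{-1}S_g(s)$ is meromorphic on $\bbC$, and $\tau(s)\tau(n-s)=1$. If $m_g$ and $m_0$ denote multiplicities in $\calR_g$ and $\calR_0$, the order of $\tau$ at $\zeta$ is $m_g(n-\zeta)-m_g(\zeta)+m_0(\zeta)-m_0(n-\zeta)$. Moreover,
\[
\tN_g(a)-\tN_0(a)=2W_Ka^{n+1}+\calA\bigl(\tau(\nh+\cdot);a\bigr)+O(a^n).
\]
\end{prop}

It is convenient to cancel the model resonances by setting
\[
F(\nu):=\tau(\nh+\nu)F_0(\nu).
\]
Then $F(\nu)F(-\nu)=1$, and the order of $F$ at $\nu$ is $m_g(\nh-\nu)-m_g(\nh+\nu)$. In particular, the zeros of $F$ in $\re\nu>n$ correspond exactly to the resonances $\nh-\nu$. Propositions~\ref{model.prop} and \ref{BP.prop} give
\begin{equation}\label{count}
\tN_g(a)=(2W_K-d_nW_\Sigma)a^{n+1}+\calA(F;a)+O(a^n\log a).
\end{equation}

\begin{prop}\label{F.prop}
For $\re\nu>0$ and $\abs\nu\ge n$,
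\[
F(\nu)=\det\bigl(1+Q(\nu)D(\nu)\bigr).
\]
\end{prop}
\begin{proof}
By analyticity we may assume that $2\nu\notin\bbZ$ and $\nh-\nu\notin\calR_0$. Put $J:=M(\nu)-M(-\nu)$. Then $J_0=2\nu$, and the Wronskian of $I_{\pm\nu}$ gives
\[
J_\lambda=\frac{2\sin\pi\nu}{\pi I_\nu(\lambda)I_{-\nu}(\lambda)}\qquad(\lambda>0).
\]
Let $\phi$ be a finite sum of eigenfunctions. The function $u_0:=(E(-\nu)-E(\nu))\phi$ solves the Dirichlet problem on $X_0$. Its extension by zero to $X$ satisfies $(P+\nu^2)u_0=-\iota^*J\phi$. Hence $u:=u_0+R\iota^*J\phi$ is a solution on $X$, and
\[
u|_{X_0}=E(-\nu)\phi-E(\nu)(1-GJ)\phi.
\]
As $x\to0$ we have $e_\lambda(\pm\nu;r)\sim c^\pm_\lambda x^{\pm\nu}$, where $c_0^\pm=1$ and $c^\pm_\lambda=(\lambda/2)^{\pm\nu}/(\Gamma(1\pm\nu)I_{\pm\nu}(\lambda))$ for $\lambda>0$. The expansions of $u_0$ and $u$ give
\[
S_0c^-=-c^+,\qquad S_gc^-=-c^+(1-GJ).
\]
So $S_0^{-1}S_g=1-c^-GJ(c^-)^{-1}$. Here $c^-$ is bounded and $J(c^-)^{-1}$ is of trace class, since its entries decay exponentially. Thus $\tau=\det(1-GJ)$.

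Finally, \eqref{reflect} shows that $F_0$ is the determinant of $Y:=1+G_c(1-\Pi_0)D$, and that $JY=D$. Therefore $F=\det(Y-GD)=\det(1+QD)$.
\end{proof}

\section{Sharp upper bounds}\label{upper.sec}

\begin{prop}\label{upper.prop}
Given $C_1$, there is $C$ such that for all large $a$, all $\abs\theta<\pi/2$, and every operator $Y$ with $\norm Y\le C_1/\cos\theta$,
\[
\log\abs{\det\bigl(1+YD(ae^{i\theta})\bigr)}\le B(\theta)a^{n+1}+C(\cos\theta)^{-1/2}a^n\log a.
\]
\end{prop}
\begin{proof}
By Weyl's inequality, the left side is at most $\sum_\lambda\log(1+\norm Y\abs{D_\lambda})$. By \eqref{D.est}, each of the $O(a^n)$ terms with $0<\lambda\le C_0a$ is at most $\Psi_++C\log(a/\cos\theta)$. The terms with $\lambda=0$ are $O(\log(a/\cos\theta))$. By \eqref{tail} and the inequality $\log(1+y)\le2\sqrt y$, the remaining terms sum to $O((\cos\theta)^{-1/2})$. Now apply Lemma~\ref{sum.lemma}.
\end{proof}

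\begin{proof}[Proof of Theorem~\ref{upper.thm}]
By \eqref{G.bound} we can take $Y=Q$ in Proposition~\ref{upper.prop}. Integrating over $\theta$ gives $\calA(F;a)\le b_nW_\Sigma a^{n+1}+O(a^n\log a)$. The theorem follows from \eqref{count} and \eqref{const.id}.
\end{proof}

The following consequence will allow us to neglect small sets of angles.

\begin{lemma}\label{arcs.lemma}
For large $a$ and any measurable $I\subset[-\pi/2,\pi/2]$,
\[
\int_I\bigl|\log\abs{F(ae^{i\theta})}\bigr|\,d\theta\le C\abs I^{1/2}a^{n+1}.
\]
\end{lemma}
\begin{proof}
Proposition~\ref{upper.prop} bounds the integral of $\log_+\abs F$ over the right half of the circle $\abs\nu=2a$ by $Ca^{n+1}$. Since $\tN_g\ge0$, \eqref{count} gives $\calA(F;2a)\ge-Ca^{n+1}$. As $F(-\nu)=1/F(\nu)$, the mean of $\abs{\log\abs F}$ over the whole circle is $O(a^{n+1})$. By Theorem~\ref{upper.thm}, $F$ has $O(a^{n+1})$ zeros and poles $\nu_j$ inside this circle. The Poisson--Jensen formula now gives, for $\abs\nu=a$,
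\[
\bigl|\log\abs{F(\nu)}\bigr|\le Ca^{n+1}+\sum_j\log\frac{4a}{\abs{\nu-\nu_j}}.
\]
Each term of the sum has bounded norm in $L^2(d\theta)$, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Weyl asymptotics}\label{weyl.sec}

Fix a small $\vep>0$, on which the constants in this section may depend, and let
\[
\Gamma_a:=\{ae^{i\theta}:\abs\theta\le\tfrac\pi2-\vep\},\qquad
\Omega_a:=\{\tfrac a2<\abs\nu<2a,\ \abs{\arg\nu}<\tfrac{\pi-\vep}2\}.
\]
We will use the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin} in the following form, obtained from the version for disks by passing along a finite chain of disks.

\begin{lemma}\label{cartan}
Let $\Omega\subset\bbC$ be a bounded domain, $\Gamma\subset\Omega$ compact, and $\nu_0\in\Omega$. Suppose $f$ is holomorphic on $\Omega$, with $\abs f\le e^H$ and $\abs{f(\nu_0)}\ge e^{-H}$. For $0<\eta<1/2$ we have $\log\abs f\ge-CH\log(1/\eta)$ on $\Gamma$, outside disks whose radii sum to at most $\eta\operatorname{diam}\Omega$. The constant $C$ depends only on $(\Omega,\Gamma,\nu_0)$ up to similarity.
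\end{lemma}

\subsection{Reference metrics}
In this subsection the metric satisfies \eqref{ref.def}. We regard $p$ as a function of $r$ which vanishes for $r\le0$. Let $G^\sharp$ be the analogue of $G$ for the region $\{r\le\delta\}$, with a Dirichlet condition at $r=\delta$. It is diagonal and satisfies \eqref{G.bound}. Put $q_\lambda:=G_{c,\lambda}-G^\sharp_\lambda$.

\begin{lemma}\label{agmon.lemma}
For large $a$ and $\nu\in\Gamma_a$, $\norm{G-G^\sharp}\le e^{-ca}$.
\end{lemma}
\begin{proof}
Let $u$ solve $(P+\nu^2)u=\iota^*f$ on $\{r\le\delta\}$ with the Dirichlet condition. Set $w:=c'a\min\{r_+,\delta/2\}$ and $v:=e^wu$. Then
\[
\brak{f,\iota v}=\fq(u,e^{2w}u)=\fq(v,v)+O(c')\norm v_a^2.
\]
For small $c'$, \eqref{coercive} gives $\norm v_a\le C\norm f$. So $u$ is exponentially small in $H^1$ on $\{r\ge\delta/2\}$. Choose $\chi(r)$ equal to $1$ for $r\le\delta/2$ and vanishing near $r=\delta$. Then $(P+\nu^2)(\chi u-R\iota^*f)=[P,\chi]u$ on $X$. The claim follows from \eqref{coercive} and the trace inequality.
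\end{proof}

\begin{lemma}\label{q.lemma}
Let $\mu:=m/(m+1)$. For large $a$ and $0\le\lambda\le C_0a$, we have $q_\lambda(a)\ge\exp(-Ca^\mu)$.
\end{lemma}
\begin{proof}
At $\nu=a$, the number $1/G^\sharp_\lambda$ is the minimum of
\[
\mathcal Q_p(u):=\int\Bigl[e^{(n-1)p}\bigl(u'^2+\lambda^2e^{2r}u^2\bigr)+(a^2-\tfrac{n^2}4)e^{(n+1)p}u^2\Bigr]e^{-nr}dr
\]
over functions with $u(0)=1$ that vanish for $r\ge\delta$. Similarly, $1/G_{c,\lambda}$ is the minimum of $\mathcal Q_0$ under the sole condition $u(0)=1$. Test functions supported in $\abs r\le1/a$ show that both minima are $O(a)$. If $u$ is the minimizer for $\mathcal Q_p$, then since $p\ge0$,
\[
\frac1{G^\sharp_\lambda}-\frac1{G_{c,\lambda}}\ge\mathcal Q_p(u)-\mathcal Q_0(u)\ge(a^2-\tfrac{n^2}4)\int_0^\delta p\,u^2e^{-nr}dr.
\]
On $(0,\delta)$, $u$ solves an equation $u''+V_1u'=V_0u$ with $\abs{V_1}\le C$ and $0\le V_0\le Ca^2$. For large $C'$ the function $e^{-C'ar}-e^{-C'a\delta}$ is a subsolution, and hence a lower bound for $u$. Restrict the integral to $[r_*,2r_*]$, where $r_*=a^{-1/(m+1)}$. On this interval both $p$ and $u$ are at least $\exp(-Ca^\mu)$, and the result follows.
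\end{proof}

\begin{prop}\label{ref.prop}
Fix $\beta\in(\mu,1)$. For large $a$,
\[
\log\abs{F(ae^{i\theta})}\ge B(\theta)a^{n+1}-Ca^{n+\beta}\log^2a
\]
for all $\abs\theta\le\frac\pi2-\vep$ outside a set of measure $O(1/a)$.
\end{prop}
\begin{proof}
Define $f_\lambda:=1+q_\lambda D_\lambda$ for $\lambda>0$, and $f_0:=2\nu q_0$. Then $1+QD=f+(G^\sharp-G)D$, and so
\begin{equation}\label{F.factor}
F=\det\bigl(1+(G^\sharp-G)Df^{-1}\bigr)\prod_\lambda f_\lambda
\end{equation}
wherever $f$ is invertible. For large $a$ we have $\abs{q_\lambda}\le1$ on $\Omega_a$.

For each $\lambda\le C_0a$, Lemma~\ref{q.lemma} and Lemma~\ref{cartan} with $\eta=a^{-n-1}$ give
\begin{equation}\label{q.lower}
\log\abs{q_\lambda}\ge-Ca^\mu\log a
\end{equation}
on $\Gamma_a$, outside disks of total radius $O(a^{-n})$. We discard these disks, as well as the part of $\Gamma_a$ where $\abs{\im\nu}<1$. We claim that for $0<\lambda\le C_0a$, after discarding further disks of total radius $O(a^{-n})$,
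\begin{equation}\label{f.lower}
\log\abs{f_\lambda}\ge\Psi_+-Ca^\beta\log^2a\quad\text{on }\Gamma_a.
\end{equation}

Where $\Psi\le-a^\beta$, \eqref{D.est} gives $\abs{f_\lambda}\ge1/2$. Where $\Psi\ge a^\beta$, \eqref{D.est} and \eqref{q.lower} give $\abs{f_\lambda}\ge\abs{q_\lambda D_\lambda}/2$, which implies \eqref{f.lower}.

Suppose then that $\nu_1\in\Gamma_a$ and $\abs{\Psi(\nu_1,\lambda)}<a^\beta$. By \eqref{phi.der}, on $\Omega_a$ we have
\[
\del_{\re\nu}\Psi\ge c>0,\qquad\abs{\nabla_\nu\Psi}\le C\log a.
\]
Put $\varrho:=2a^\beta/c$ and $\nu_2:=\nu_1-\varrho$. Then $\Psi(\nu_2,\lambda)\le-a^\beta$, so $\abs{f_\lambda(\nu_2)}\ge1/2$. On the disk $\abs{\nu-\nu_2}<3\varrho$ we have $\log\abs{f_\lambda}\le Ca^\beta\log a$. Lemma~\ref{cartan} therefore gives $\log\abs{f_\lambda}\ge-Ca^\beta\log^2a$ for $\abs{\nu-\nu_1}\le\varrho$, outside disks of total radius $O(\varrho a^{-n-1})$. The part of $\Gamma_a$ where $\abs\Psi<a^\beta$ is covered by $O(a/\varrho)$ such disks $\abs{\nu-\nu_1}\le\varrho$. This proves \eqref{f.lower}.

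There are $O(a^n)$ modes with $\lambda\le C_0a$, so altogether we have discarded a set of angles of measure $O(1/a)$. For the remaining angles we use \eqref{q.lower} for $\lambda=0$, \eqref{f.lower} for $0<\lambda\le C_0a$, and \eqref{tail} for $\lambda>C_0a$. Together with \eqref{D.est}, these show that the trace norm of $Df^{-1}$ is at most $\exp(Ca^\beta\log^2a)$. By Lemma~\ref{agmon.lemma}, the determinant in \eqref{F.factor} is thus $1+o(1)$. The same estimates and Lemma~\ref{sum.lemma} bound the product from below as claimed.
\end{proof}

\subsection{Families of metrics}

\begin{proof}[Proof of Theorem~\ref{weyl.thm}]
The inverse metric and the volume density of $g_z$ extend holomorphically to complex $z$ near $[0,1]$, and they are independent of $z$ outside $K$. This defines a holomorphic family of forms $\fq_z$ on $H^1(X)$. For $z_0\in[0,1]$,
\[
\abs{\fq_z(u,u)-\fq_{z_0}(u,u)}\le C\abs{z-z_0}\norm u_a^2.
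\]
Hence there is a connected complex neighborhood $U$ of $[0,1]$, depending on $\vep$ but not on $a$, on which \eqref{coercive} holds for $\nu\in\Gamma_a$ with a smaller constant. The resulting operators $G_z(\nu)$ are holomorphic in $z\in U$ and uniformly bounded. Define $Q_z$ accordingly, and put $F_z:=\det(1+Q_zD)$. By Proposition~\ref{upper.prop}, if $C$ is large then
\[
w_a(z):=\int_{\abs\theta\le\frac\pi2-\vep}\Bigl[B(\theta)+\frac{C\log a}a-\frac{\log\abs{F_z(ae^{i\theta})}}{a^{n+1}}\Bigr]d\theta
\]
is a nonnegative superharmonic function on $U$ for all large $a$.

Proposition~\ref{ref.prop} and Lemma~\ref{arcs.lemma} show that $w_a(1)=O(a^{-(1-\beta)/2})$. Let $a_j:=j^{4/(1-\beta)}$. The sum of the $w_{a_j}$ over all large $j$ is finite at $z=1$. It is therefore superharmonic on $U$, and finite outside a polar set $\mathcal E_\vep$ which does not contain $1$ \cite[Ch.~3]{Ran}. Let $\mathcal E$ be the union of the sets $\mathcal E_\vep\cap[0,1]$ over a sequence $\vep\to0$. This set has capacity zero.

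Fix $z\in[0,1]\setminus\mathcal E$. For each $\vep$ in the sequence we have $w_{a_j}(z)\to0$. Applying Lemma~\ref{arcs.lemma} for the metric $g_z$ to the two omitted arcs, we obtain
\[
\liminf_{j\to\infty}a_j^{-n-1}\calA(F_z;a_j)\ge b_nW_\Sigma-C_z\sqrt\vep,
\]
with $C_z$ independent of $\vep$. Let $\vep\to0$. By \eqref{count} and Theorem~\ref{upper.thm},
\[
a_j^{-n-1}\tN_{g_z}(a_j)\to2W_K(g_z)+\kappa_nW_\Sigma.
\]
Since $a_{j+1}/a_j\to1$ and $\tN_{g_z}$ is monotone, the same limit holds as $a\to\infty$. Since $N_{g_z}$ is monotone, this is equivalent to the stated asymptotic. Finally, $\mathcal E$ has Lebesgue measure zero, so we may let $z\to0$ outside $\mathcal E$ to obtain density.
\end{proof}

\section{Lower bounds}\label{lower.sec}

We now return to an arbitrary $g\in\calG$. In this section $a$ is a large parameter that is no longer tied to $\abs\nu$.

\subsection{Reflection from the core}
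A geodesic that enters the cusp of $X_c$ orthogonally never returns. The following classical fact shows that a compact core behaves differently.

\begin{lemma}\label{chord.lemma}
There is a geodesic of some length $L>0$ which leaves $\del K$ along the inward normal and arrives at $\del K$ along the outward normal.
\end{lemma}
\begin{proof}
Since $X$ is complete and $\Sigma=\del K$ is compact, the energy satisfies the Palais--Smale condition on the space of $H^1$ paths in $X$ with endpoints in $\Sigma$ \cite{Grove}. Its nonconstant critical points are the geodesics orthogonal to $\Sigma$ at both ends. Such a geodesic has the required directions, because the normal rays into $X_0$ never return to $\Sigma$.

Suppose there are none. The negative gradient flow then fixes the constant paths, and moves any compact family of paths into a tubular neighborhood of $\Sigma$. Slicing a disk into parallel segments, we conclude that every map $(D^k,\del D^k)\to(X,\Sigma)$ can be deformed into $\Sigma$. So the inclusion of $\Sigma$ in $X$ is a weak homotopy equivalence. This contradicts $H_{n+1}(X,\Sigma;\bbZ_2)\cong H_{n+1}(K,\del K;\bbZ_2)\ne0$.
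\end{proof}

Set $t_0:=L+3$ and $\vep_0:=e^{-t_0}/8$. Let $\Pi$ be the projection onto the modes $0<\lambda\le\vep_0a$, and consider the matrix
\[
\Phi(\nu):=\tfrac13\nu\,\Pi Q(\nu)\Pi
\]
acting on $\ran\Pi$. By Lemma~\ref{contract.lemma}, $\Phi$ is a holomorphic family of contractions on $\{\re\nu>0,\ \abs\nu>a/4\}$. It is Hermitian for real $\nu$.

\begin{prop}\label{HS.prop}
There is $c>0$ such that for every large $a$ we can find a real $\omega$, with $a/2\le\abs\omega\le2a$, for which $\norm{\Phi(n+i\omega)}_{\HS}^2\ge ca^n$.
\end{prop}
\begin{proof}
Let $\hbar:=1/a$, and let $(\xi,\eta)$ be the covariables to $(r,y)\in X_0$. Choose
\[
\chi\in C_0^\infty(-2,-1),\qquad\psi\in C_0^\infty(0.97,1.03),\qquad\vartheta\in C_0^\infty(\bbR),
\]
with $\chi(-3/2)\ne0$, $\psi(1)\ne0$, and $\vartheta$ nonzero exactly on $(0,\vep_0^2)$. Define
\[
T_\pm:=\chi(r)\,\psi(\pm\hbar D_r)\,\chi(r)\,\vartheta(\hbar^2\Delta_h).
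\]
These are compactly microlocalized semiclassical pseudodifferential operators on $X_0$, with principal symbols $\sigma_\pm=\chi(r)^2\psi(\pm\xi)\vartheta(\abs\eta_h^2)$. They satisfy $T_\pm=\Pi T_\pm=T_\pm\Pi$. We regard them as acting on both $X$ and $X_c$, and set
\[
Z(t):=T_-\bigl[\cos(t\sqrt P)-\cos(t\sqrt{P_c})\bigr]T_+.
\]

Along geodesics in $X_c$, the quantities $\abs\eta_h$ and $\xi^2+e^{2r}\abs\eta_h^2$ are constant and $\xi$ is nonincreasing. In either manifold, therefore, a backward orbit from $\supp\sigma_+$ stays in $X_0$ and keeps $\xi>0$. A forward orbit in $X_c$ from $\supp\sigma_+$ has $e^r\abs\eta_h\le1/8$ up to time $t_0+1$, so it also keeps $\xi>0$ up to that time. None of these orbits meets $\supp\sigma_-$.

For $0\le t\le t_0+1$, finite propagation speed allows us to replace $X$ and $X_c$ by closed manifolds in the definition of $Z(t)$. Write each cosine as the average of the two half-wave groups. Egorov's theorem and the trace formula for pseudodifferential operators \cite[Chs.~11, 14, 15]{Zw} give
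\[
\norm{Z(t)}_{\HS}^2=\frac1{4(2\pi\hbar)^{n+1}}\Bigl[\int_{T^*X}\abs{\sigma_-\circ\Xi_t}^2\abs{\sigma_+}^2+O(\hbar)\Bigr],
\]
uniformly in $t$, where $\Xi_t$ is the unit-speed geodesic flow of $X$. The geodesic of Lemma~\ref{chord.lemma}, extended into $X_0$, passes from $(r,\xi,\eta)=(-\frac32,1,0)$ to $(-\frac32,-1,0)$ in time $t_0$. Almost every nearby orbit has $0<\abs\eta_h<\vep_0$ at both ends. Hence the integral is positive at $t=t_0$, and by continuity for $t$ near $t_0$.

Since $P,P_c\ge-n^2/4$, the cosines have norm at most $e^{nt/2}$. For $\nu=n+i\omega$, \eqref{krein} gives
\[
\widehat Z(\nu):=\int_0^\infty e^{-\nu t}Z(t)\,dt=\nu T_-(R-R_c)T_+=-3\,T_-E\,\Phi\,E^tT_+.
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\bbR\|\widehat Z(n+i\omega)\|_{\HS}^2\,d\omega=2\pi\int_0^\infty e^{-2nt}\norm{Z(t)}_{\HS}^2dt\ge ca^{n+1}.
\end{equation}

We claim that the range $\abs\omega\notin[a/2,2a]$ contributes $o(a^{n+1})$. Let $\Theta$ be the spectral projection of $\hbar^2P$ onto $[\frac12,\frac32]$. The principal symbol of $\hbar^2P-1$ has modulus at most $1/8$ on $\supp\sigma_+$. So for every $j$,
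\[
\norm{(1-\Theta)T_+}_{\HS}\le2^j\norm{(\hbar^2P-1)^jT_+}_{\HS}\le\bigl(C4^{-j}+o(1)\bigr)a^{\frac{n+1}2}.
\]
Thus $\norm{(1-\Theta)T_+}_{\HS}^2=o(a^{n+1})$, and by Plancherel's theorem the same bound holds for $\int\norm{\nu R(1-\Theta)T_+}_{\HS}^2d\omega$. In the range in question we also have $\norm{\nu R\Theta}\le C/(a+\abs\omega)$, so that $\nu R\Theta T_+$ contributes $O(a^n)$. The same estimates apply to $R_c$, which proves the claim.

For $a/2\le\abs\omega\le2a$, Lemma~\ref{M.lemma} shows that $E\Pi$ is uniformly bounded, and hence $\|\widehat Z\|_{\HS}\le C\norm\Phi_{\HS}$. The proposition now follows from \eqref{planch}.
\end{proof}

Next we transfer this information to the real axis. For a subspace $V\subset\ran\Pi$, let $\Phi_V$ denote the compression of $\Phi$ to $V$.

\begin{lemma}\label{V.lemma}
There are $c,C>0$ with the following property. For every large $a$ there exist $\nu_0\in[2a,3a]$ and a subspace $V\subset\ran\Pi$, of dimension $d\ge ca^n$, such that $\abs{\det\Phi_V(\nu_0)}\ge e^{-Cad}$.
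\end{lemma}
\begin{proof}
The contraction $\Phi(n+i\omega)$ of Proposition~\ref{HS.prop} has rank $O(a^n)$. So for some $c>0$ it has $d\ge ca^n$ singular values that are at least $c$. The function
\[
u(\nu):=-\log\norm{\wedge^d\Phi(\nu)}
\]
is nonnegative and superharmonic on $\Omega:=\{\re\nu>0,\ a/4<\abs\nu<4a\}$, and $u(n+i\omega)\le Cd$.

Consider the harmonic measure of the segment $[2a,3a]$ in $\Omega\setminus[2a,3a]$. By scaling and the Hopf lemma, its value at $n+i\omega$ is at least $c'/a$. The minimum principle gives
\[
Cd\ge u(n+i\omega)\ge\frac{c'}a\min_{[2a,3a]}u.
\]
Let $\nu_0$ be a point where the minimum is attained. Take $V$ to be spanned by eigenvectors of the Hermitian matrix $\Phi(\nu_0)$ for its $d$ eigenvalues of largest modulus.
\end{proof}

Fix this $V$ and put $\calD(\nu):=\det\Phi_V(\nu)$.

\begin{lemma}\label{muntz.lemma}
Let $\nu_j'$ be the zeros of $\calD$ in $(4a,\infty)$, with multiplicity. With $C$ independent of $a$,
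\[
\sum_j\frac1{\nu_j'}\le Cd,\qquad\int_T^{2T}-\log\abs{\calD(\nu)}\,d\nu\le CdT^2\quad\text{for }T\ge4a.
\]
\end{lemma}
\begin{proof}
Put $w:=\nu-a$ and $w_0:=\nu_0-a\in[a,2a]$. Since $\abs\calD\le1$ for $\re w>0$, the canonical factorization gives, for real $w>0$,
\[
-\log\abs{\calD}=c_\infty w+\int_\bbR\frac{w\,d\varsigma(y)}{w^2+y^2}+\sum_\zeta\log\abs{\frac{w+\bar\zeta}{w-\zeta}}.
\]
Here $c_\infty\ge0$, $\varsigma$ is a positive measure, and $\zeta$ runs over the zeros in the $w$ half-plane. At $w_0$ the left side is at most $Cdw_0$, and the term for $\zeta$ is at least $2w_0\re\zeta/\abs{w_0+\zeta}^2$. Hence
\[
\sum_\zeta\frac{\re\zeta}{\abs{w_0+\zeta}^2}\le Cd,
\]
which implies the first claim.

After division by $w$, the first two terms of the factorization are nonincreasing, so their sum is at most $Cdw$ for $w\ge w_0$. For $T\ge w_0$ we have
\[
\int_T^{2T}\log\abs{\frac{w+\bar\zeta}{w-\zeta}}dw\le\frac{CT^2\re\zeta}{\abs{T+\zeta}^2}\le\frac{CT^2\re\zeta}{\abs{w_0+\zeta}^2}.
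\]
To see the first inequality, scale to $T=1$. If $\zeta$ is within $1/2$ of $[1,2]$, the left side is bounded and the right side is bounded below. Otherwise, use that the integrand is at most $2w\re\zeta/\abs{w-\zeta}^2$. Summing over $\zeta$ and applying the result on $[T/2,T]$ and $[T,2T]$ proves the second claim.
\end{proof}

\subsection{Sign changes on the real axis}
For an integer $k>n$, let $n_k$ be the number of resonances in the interval $(\nh-k-1,\nh-k)$.

\begin{lemma}\label{flow.lemma}
Suppose that for some $\nu_*\in(k,k+1)$ the form $\abs{D(\nu_*)}^{-1}+(-1)^kQ(\nu_*)$ is negative definite on a subspace $W\subset\ran\Pi$. Then $n_k\ge\dim W-k_0$.
\end{lemma}
\begin{proof}
On $(k,k+1)$, the entry $D_\lambda$ has sign $(-1)^k$ for $\lambda>0$, and $D_0>0$. The operator
\[
\calH(\nu):=1-\Pi_0+(-1)^k\Pi_0+(-1)^k\abs D^{1/2}Q\abs D^{1/2}
\]
is self-adjoint and real-analytic in $\nu$, and $\calH-1$ is of trace class. By Proposition~\ref{F.prop}, $\det\calH=\pm F$.

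At $\nu_*$, $\calH$ is negative definite on $\abs D^{-1/2}W$. As $\nu\downarrow k$ we have $D(1-\Pi_0)\to0$ in norm, so $\calH$ becomes positive definite on $\ran(1-\Pi_0)$ and has at most $k_0$ negative eigenvalues. Across any point, the number of negative eigenvalues changes by at most $\dim\ker\calH$, which is at most the order of vanishing of $\det\calH$. So $F$ has at least $\dim W-k_0$ zeros in $(k,\nu_*)$.
\end{proof}

\subsection{Completing the lower bound}

\begin{proof}[Proof of Theorem~\ref{lower.thm}]
We will choose constants $j$, $\Lambda$ and $A\ge4$, in this order and independently of $a$. Let $k_1:=\lceil Aa\rceil$ and $k_2:=2^jk_1$. For each integer $k\in[k_1,k_2]$, let $\nu_k$ be a point of $[k+\frac14,k+\frac34]$ where $\abs\calD$ is largest. Then $\calD(\nu_k)\ne0$, and
\[
-\log\abs{\calD(\nu_k)}\le2\int_k^{k+1}-\log\abs{\calD(\nu)}\,d\nu.
\]
Let $z_k$ be the number of eigenvalues of $\Phi_V(\nu_k)$ of modulus at most $e^{-\Lambda k}$. Since $\Phi_V$ is a contraction, $\Lambda kz_k\le-\log\abs{\calD(\nu_k)}$. Applying Lemma~\ref{muntz.lemma} on dyadic intervals, we find
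\begin{equation}\label{zk}
\sum_{k=k_1}^{k_2}\frac{z_k}k\le\frac{C(j+1)d}\Lambda.
\end{equation}

For $\lambda\le a$ and $\nu\ge Aa$, the power series gives
\[
0<I_\nu(\lambda)\le\frac{(a/2)^\nu e^{a^2/(4\nu)}}{\Gamma(\nu+1)}\le\Bigl(\frac{e^2}{2A}\Bigr)^\nu.
\]
Also $\abs{\sin\pi\nu_k}\ge1/\sqrt2$. Given $\Lambda$, we can therefore choose $A$ so that
\[
\tfrac13\nu_k\abs{D(\nu_k)}^{-1}\le e^{-\Lambda k}\quad\text{on }\ran\Pi.
\]
Lemma~\ref{flow.lemma} then applies to the span of the eigenvectors of $(-1)^k\Phi_V(\nu_k)$ with eigenvalue less than $-e^{-\Lambda k}$. So the total number $l_k$ of negative eigenvalues of $(-1)^k\Phi_V(\nu_k)$ satisfies
\begin{equation}\label{lk}
l_k\le n_k+k_0+z_k.
\end{equation}

The matrix $\Phi_V(\nu_k)$ itself has $l_k$ negative eigenvalues if $k$ is even, and $d-l_k$ if $k$ is odd. It follows that $\calD$ has at least $d-l_k-l_{k+1}$ zeros in $(\nu_k,\nu_{k+1})$, counted with multiplicity. By Lemma~\ref{muntz.lemma},
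\[
\sum_{k=k_1}^{k_2-1}\frac{d-l_k-l_{k+1}}k\le Cd.
\]
Combining this with \eqref{zk} and \eqref{lk} gives
\[
dj\log2\le C_2d+\frac{C_2(j+1)d}\Lambda+3\sum_{k=k_1}^{k_2}\frac{n_k+k_0}k,
\]
where $C_2$ does not depend on $a$, $j$, $\Lambda$ or $A$. Choose $j$ with $j\log2\ge C_2+3$, then set $\Lambda:=C_2(j+1)$, and then choose $A$ as above. The sum of the terms $k_0/k$ is bounded, while $d\to\infty$. Hence for large $a$ we have $3\sum n_k/k\ge d$, and so
\[
\sum_{k=k_1}^{k_2}n_k\ge\frac{k_1d}3\ge ca^{n+1}.
\]
All of these resonances are real and lie within distance $k_2+1\le Ca$ of $\nh$. Since $a$ is an arbitrary large number, this proves the lower bound. The matching upper bound follows from Theorem~\ref{upper.thm}.
\end{proof}

\end{document}
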